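\documentclass{amsproc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\im}{im}

\renewcommand{\d}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\w}{\wedge}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Mapw}{\Map^{\w}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{The universal complicial sets are free up to homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steiner proved that the nerve of an oriental is freely generated by a single simplex, subject to seven families of identities between faces, degeneracies and wedges. We prove that it remains free when sets are replaced by spaces and only five of the families are imposed, and these only on path components. The resulting structures are equivalent to the Segal $\Theta$-spaces with monic identities, a class containing both the strict omega-categories and the $(\infty,\omega)$-categories.
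\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Street's orientals $\Or_0,\Or_1,\ldots$ are the strict $\omega$-categories generated by the simplexes~\cite{Str}. Mapping them into a strict $\omega$-category produces a simplicial set, its nerve, and Verity~\cite{V} characterised nerves as complicial sets. A nerve also carries partial binary operations called wedges, which fill in an $m$-simplex from two of its faces. The main theorem of Steiner's paper~\cite{S12} says that the nerve $\Or(-,n)$ of~$\Or_n$ is freely generated by its identity simplex~$\iota_n$, subject to seven families of \emph{complicial identities}, numbered (1)--(7). Steiner went on to show that sets with complicial identities are equivalent to strict $\omega$-categories~\cite{S13}.

This paper strengthens these results in two ways. First, we determine which of the identities between iterated wedges are needed. The families (3) and~(4) follow from the others, whereas the freeness theorem becomes false if any one of (5), (6) and~(7) is omitted.

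Second, and principally, we show that the identities need no coherence conditions. We consider a simplicial space~$X$ in which each suitable pair of simplexes has a contractible space of wedges, and we impose the five remaining families only on the sets of path components $\pi_0X_m$. We prove that the space of wedge-preserving maps $\Or(-,n)\to X$ with a prescribed value at~$\iota_n$ is contractible. Steiner's theorem is recovered when $X$ is discrete. We then show that these simplicial spaces are equivalent to the Segal $\Theta$-spaces in which being an identity is a property of a cell of dimension at least two. Strict $\omega$-categories and $(\infty,\omega)$-categories are both of this kind, so the same axioms serve for both.

There is closely related work on weak complicial sets, which Loubaton~\cite{L} has shown to model $(\infty,\omega)$-categories. Maehara~\cite{M} proved that the inclusion of the $n$-simplex in $\Or(-,n)$ is a complicial anodyne extension. Gagna, Ozornova and Rovelli treated more general cones~\cite{GOR}, and Ozornova and Rovelli treated one-point unions and suspensions \cite{OR1,OR2}. In that setting all admissible horns can be filled and thinness propagates across all admissible simplexes; our hypotheses mention wedges alone. Gepner and Heine~\cite{GH} describe arbitrary Segal $\Theta$-spaces as presheaves on the full category of orientals satisfying boundary, top cell and globular decomposition conditions. There a coherent action of all morphisms between orientals is part of the data; here it is constructed from the simplicial structure, and the decomposition conditions are consequences.

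Sections \ref{S2} and~\ref{S3} describe wedges and their identities, and eliminate (3) and~(4). Section~\ref{S4} introduces spaces with complicial identities. In Section~\ref{S5} we filter the nerve of a mapping cone, and in Section~\ref{S6} we use the filtration to prove the freeness theorem (Theorem~\ref{Tfree}). Section~\ref{S7} shows that (5), (6) and~(7) are all necessary (Theorem~\ref{Tsharp}). Section~\ref{S8} contains the comparison with $\Theta$-spaces (Theorem~\ref{Tequiv}). That comparison uses Campion's pasting theorem~\cite{C}; the earlier sections use only standard simplicial homotopy theory.

\section{Chain complexes and wedges}\label{S2}

As in \cite{S07,S12}, we work with chain complexes in place of $\omega$-categories.

\begin{definition}
A \emph{complex} is a nonnegatively graded augmented chain complex of free abelian groups with a prescribed basis, subject to the following conditions. The zero-dimensional basis elements, or \emph{vertices}, have augmentation~$1$. If a chain of positive degree is a cycle and is \emph{positive}, meaning a possibly empty sum of basis elements, then it is zero. A \emph{morphism} of complexes is an augmentation-preserving chain map which preserves positive chains.
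\end{definition}

Let $\Z\Delta(m)$ be the cellular chain complex of the $m$-simplex, with basis elements $[a_0,\ldots,a_q]$ for $0\leq a_0<\ldots<a_q\leq m$. For any chain complex~$K$, the chain maps $\Z\Delta(m)\to K$ form a simplicial abelian group $\Gamma K$, with faces~$\d_j$ and degeneracies~$\e_j$. If $K$ is a complex then the morphisms form a simplicial subset $NK$, the \emph{nerve} of~$K$. In particular $N\Z\Delta(n)=\Or(-,n)$, and $\iota_n$ is the identity morphism.

An element of a simplicial set is \emph{degenerate at~$j$} if it lies in $\im\e_j$, and it is \emph{constant} if it is an iterated degeneracy of a vertex. For $0<k<m$, an $m$-dimensional element of $\Gamma K$ is \emph{flat at~$k$} if it vanishes on all basis elements including $k-1,k,k+1$. The following facts come from \cite[Section~3]{S12}.

\begin{proposition}\label{Pflat}
Let $K$ be a chain complex and let $z\in\Gamma K$.

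\textup{(1)} The element $z$ is degenerate at~$j$ if and only if it vanishes on all basis elements including $j,j+1$.

\textup{(2)} The element $z$ is flat at~$k$ if and only if $z\in\im\e_{k-1}+\im\e_k$. In that case
\begin{equation}\label{Eflat}
z[\mathbf a,k-1,k+1,\mathbf b]=z[\mathbf a,k-1,k,\mathbf b]+z[\mathbf a,k,k+1,\mathbf b].
\end{equation}

\textup{(3)} If $\d_{k-1}x=\d_ky$, then the wedge
$$x\w_{k-1}y=\e_kx-\e_{k-1}^2\d_ky+\e_{k-1}y$$
is the unique element~$z$ which is flat at~$k$ and has $\d_{k+1}z=x$ and $\d_{k-1}z=y$. If $K$ is a complex and $x,y\in NK$, then $x\w_{k-1}y\in NK$.
\end{proposition}

\begin{proof}
If $z$ vanishes as in~(1), then applying it to $\d[\mathbf a,j,j+1,\mathbf b]$ shows that $z=\e_j\d_jz$; the converse is clear. Applying a flat element to $\d[\mathbf a,k-1,k,k+1,\mathbf b]$ gives~\eqref{Eflat}. Hence a flat element is determined by its faces $\d_{k\pm1}$, and is a morphism when they are. Elements of $\im\e_{k-1}+\im\e_k$ are flat at~$k$, and the displayed wedge has the stated faces. This proves (2) and~(3).
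\end{proof}

\section{Complicial identities}\label{S3}

In this section we restate the identities of \cite[Definition~6.1]{S12} as conditions on the sets $W_k=\im\w_{k-1}$. We keep Steiner's numbering of the identities, but we index a wedge by its middle vertex.

A \emph{marking} of a simplicial set~$X$ consists of subsets $W_k\subset X_m$ for $0<k<m$, and a simplicial map is \emph{marked} if it preserves these subsets. We call an element~$y$ \emph{special at~$k$} if it has a \emph{witness}, that is, an element~$C$ with
$$\d_{k+1}C=y,\quad C\in W_{k+1},\quad \d_kC\in W_k,\quad \d_{k+2}C\in W_{k+1}.$$

\begin{definition}\label{Dclosed}
A marking is \emph{closed} if the following hold for all $z\in X_m$ and $0<k<m$.

(W1) If $z\in W_k$, then $\d_jz\in W_{k-1}$ for $j\leq k-2$, and $\d_jz\in W_k$ for $j\geq k+2$.

(W2) If $z$ is degenerate at $k-1$ or at~$k$, then $z\in W_k$.

(W5) If $k+2\leq m$, then
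$$z,\ \d_{k-1}z,\ \d_{k+1}z\in W_k\iff z\in W_{k+1}\text{ and }\d_kz,\ \d_{k+2}z\in W_k.$$

(W6) If $k+3\leq m$ and $\d_{k+1}z$ is special at~$k$, then
$$z\in W_k\text{ and }\d_{k-1}z\in W_{k+1}\iff z\in W_{k+2}\text{ and }\d_{k+3}z\in W_k.$$

(W7) If $k+3\leq l<m$, then
$$z\in W_k\text{ and }\d_{k-1}z,\ \d_{k+1}z\in W_{l-1}\iff z\in W_l\text{ and }\d_{l-1}z,\ \d_{l+1}z\in W_k.$$
\end{definition}

These conditions are invariant under reversing the order of the vertices. The inverse image of a closed marking under a simplicial map is closed, because witnesses are sent to witnesses.

\begin{remark}\label{Rdiscrete}
Wedge operations satisfying Steiner's identity~(1) amount to a marking satisfying (W1) in which each pair $x,y$ with $\d_{k-1}x=\d_ky$ occurs as $\d_{k+1}z,\d_{k-1}z$ for exactly one $z\in W_k$. His identities (2), (5), (6), (7) are then equivalent to (W2), (W5), (W6), (W7). For example, with $i=k-1$, identity~(5) is
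$$[x\w_i\d_{i+1}(y\w_iz)]\w_i(y\w_iz)=(x\w_iy)\w_{i+1}[\d_{i+1}(x\w_iy)\w_iz].$$
Each side is the general element satisfying the corresponding side of (W5), and the variables are recovered from either side as the same faces. In the same way, (3) and~(4) are equivalent to (W3) and (W4) in Proposition~\ref{P34} below.
\end{remark}

Unless otherwise stated, $\Gamma K$ and its simplicial subsets are marked by taking $W_k$ to consist of the elements flat at~$k$.

\begin{proposition}\label{Pclosed}
The markings of $\Gamma K$ and $NK$ are closed.
\end{proposition}

\begin{proof}
Conditions (W1) and (W2) are clear. We prove the other three from left to right; the converses have symmetrical proofs.

For (W5) it suffices to show that $z$ vanishes on every basis element including three of $k-1,k,k+1,k+2$. This is a hypothesis unless $k$ is omitted, and then it follows from~\eqref{Eflat}. For (W7), let $a$ include $l-1,l,l+1$. Then $za=0$ by hypothesis, unless $a$ includes $k-1,k+1$ and omits~$k$, and then \eqref{Eflat} applies again. So $z$ is flat at~$l$, and the rest follows from (W1).

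For (W6), formula \eqref{Eflat} for a witness shows that an element special at~$k$ vanishes on basis elements including $k-1,k,k+1,k+2$. Let $a$ include $k+1,k+2,k+3$. Then $za=0$ by hypothesis, unless $a$ includes $k-1$ and omits~$k$. In that case
$$za=z[\mathbf a,k-1,k,k+2,k+3,\mathbf b]+z[\mathbf a,k,k+1,k+2,k+3,\mathbf b]=0.$$
So $z$ is flat at $k+2$, and again the rest follows from (W1).
\end{proof}

The two missing identities are obtained by applying (W6) to degenerate elements.

\begin{lemma}\label{Ldeg}
The following hold for a closed marking.

\textup{(1)} An element of dimension at least $k+2$ lying in $W_k$ or $W_{k+1}$ is special at~$k$.

\textup{(2)} If $x\in W_k$, then $\e_jx\in W_k$ for $j\geq k+1$, and $\e_jx\in W_{k+1}$ for $j\leq k-1$.
\end{lemma}

\begin{proof}
(1) By (W2), $\e_ky$ is a witness for $y\in W_k$, and $\e_{k+1}y$ is a witness for $y\in W_{k+1}$.

(2) By symmetry we may assume that $j\geq k+1$, and we use induction on~$j$. Put $z=\e_jx$. Then $z\in W_j$ by (W2), while $\d_{j+1}z=x\in W_k$ and $\d_{j-1}z=\e_{j-1}\d_{j-1}x$. If $j=k+1$, the last element is in~$W_k$ by (W2), and we apply (W5). If $j=k+2$, it is in $W_{k+1}$, hence special at~$k$, and we apply (W6). If $j\geq k+3$, it is in~$W_k$ by (W1) and the inductive hypothesis, and we apply (W7).
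\end{proof}

\begin{proposition}\label{P34}
A closed marking satisfies the following conditions.

\textup{(W3)} If $z\in W_k$ and $\d_{k-1}z\in W_k$, then $z\in W_{k+1}$.

\textup{(W4)} If $z\in W_{k+1}$ and $\d_{k+2}z\in W_k$, then $z\in W_k$.
\end{proposition}

\begin{proof}
By symmetry it is enough to prove (W4). Put $z'=\e_{k+1}z$, so that $z'\in W_{k+2}$. By Lemma~\ref{Ldeg}, the face $\d_{k+1}z'=z$ is special at~$k$, and the face $\d_{k+3}z'=\e_{k+1}\d_{k+2}z$ is in~$W_k$. Therefore $z'\in W_k$ by (W6), and $z=\d_{k+2}z'\in W_k$ by (W1).
\end{proof}

\section{Spaces with complicial identities}\label{S4}

We now replace sets by spaces. Spaces are modelled by simplicial sets, whose vertices we call \emph{points}; fibrations are Kan fibrations, and equivalences are weak homotopy equivalences. For a simplicial space~$X$ and a simplicial set~$T$, regarded as a levelwise discrete simplicial space, $\Map(T,X)$ is the space of simplicial maps. Thus $\Map(\Delta^m,X)=X_m$. Recall that $X$ is \emph{Reedy fibrant} if every inclusion $T\subset T'$ induces a fibration $\Map(T',X)\to\Map(T,X)$. Every simplicial space is levelwise equivalent to a Reedy fibrant one.

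For $0<k<m$, let $V^m_k\subset\Delta^m$ be the union of the faces opposite $k-1$ and $k+1$.

\begin{definition}\label{Dspace}
A \emph{space with complicial identities} is a Reedy fibrant simplicial space~$X$ with unions of path components $W_k\subset X_m$ for $0<k<m$, such that

(a) each restriction $W_k\to\Map(V^m_k,X)=X_{m-1}\times_{X_{m-2}}X_{m-1}$ is an equivalence;

(b) the induced marking of the simplicial set $m\mapsto\pi_0X_m$ is closed.
\end{definition}

The maps in (a) are fibrations, hence trivial fibrations. By Remark~\ref{Rdiscrete}, the levelwise discrete examples are the simplicial sets with wedge operations satisfying (1), (2), (5), (6) and~(7).

For the rest of this section $X$ is a space with complicial identities. If $T$ is marked, then the marked maps form a union of components $\Mapw(T,X)$ of $\Map(T,X)$. Marked inclusions therefore induce fibrations of these spaces. For a complex~$K$ we write
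$$X\br K=\Mapw(NK,X).$$

Let $\Delta^m_k$ be $\Delta^m$ marked as follows: a nondegenerate face including $k-1,k,k+1$ lies in~$W_j$, where $j$ is the position of~$k$ in that face. Give the horn $\Lambda^m_k$ the induced marking. By (W1) we have $\Mapw(\Delta^m_k,X)=W_k$.

\begin{proposition}\label{Phorn}
The restriction $W_k\to\Mapw(\Lambda^m_k,X)$ is a trivial fibration.
\end{proposition}

\begin{proof}
We use induction on~$m$. One obtains $\Lambda^m_k$ from $V^m_k$ by attaching the proper faces including $k-1,k,k+1$, in order of dimension, each along its horn at the vertex~$k$. By induction, $\Mapw(\Lambda^m_k,X)\to\Map(V^m_k,X)$ is a trivial fibration. The fibration in the statement is then an equivalence by Definition~\ref{Dspace}(a).
\end{proof}

Our inductions will pass from $X$ to two auxiliary simplicial spaces. For a point~$v$ of~$X_0$, let $(X_{/v})_m$ be the subspace of $X_{m+1}$ where the last vertex is~$v$. The last face gives a map $X_{/v}\to X$. For a point~$u$ of~$X_0$, let $X(u,v)$ be its fibre over the constant simplexes at~$u$. In both cases we mark the $m$-simplexes by using the subspaces $W_k\subset X_{m+1}$ with $0<k<m$.

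\begin{proposition}\label{Pslice}
Both $X_{/v}$ and $X(u,v)$ are spaces with complicial identities.
\end{proposition}

\begin{proof}
The space $\Map(T,X_{/v})$ is the fibre over~$v$ of $\Map(T*\Delta^0,X)\to X_0$, where $*$ denotes the join. It follows that $X_{/v}\to X$ is a Reedy fibration, so both simplicial spaces are Reedy fibrant. Condition~(a) holds for $X_{/v}$ because $V^m_k*\Delta^0=V^{m+1}_k$. The map $X_{/v}\to X$ is marked by (W1), and it induces fibrations on the sources and targets of the equivalences in~(a). Constant simplexes lie in~$W_k$ by (W2), so we obtain (a) for $X(u,v)$ by passing to fibres. Finally, both markings are inverse images of the marking of the simplicial set $m\mapsto\pi_0X_{m+1}$. That marking is closed, since its conditions are among those for $\pi_0X$.
\end{proof}

\section{The nerve of a mapping cone}\label{S5}

In this section we build the nerve of a mapping cone by filling horns with wedges. The operators $\gamma$ and~$\beta$ are adapted from Steiner's canonical forms \cite[Section~4]{S12}. The idea of organising the nerve of an oriental into horn fillings, by pairing each simplex with a parent or a child, is taken from Maehara~\cite{M}; see also~\cite{GOR}.

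\begin{definition}
The \emph{mapping cone}~$M$ of a morphism of complexes $\phi\colon A\to B$ is obtained from~$B$ by adjoining a vertex~$t$ and, for each basis element~$a$ of~$A$, a basis element $at$ of degree $|a|+1$. The boundary is given by
$$\d(at)=t-\phi a\quad(|a|=0),\qquad \d(at)=(\d a)t+(-1)^{|a|+1}\phi a\quad(|a|>0).$$
\end{definition}

The quotient $M/B$ has no nonzero positive cycles of positive degree, and it follows that $M$ is a complex. The mapping cone of the identity of $\Z\Delta(n-1)$ is $\Z\Delta(n)$.

For $y\in NA_{r-1}$, define $\rho y\in NM_r$ by
$$(\rho y)[\mathbf a]=\phi y[\mathbf a],\quad (\rho y)[\mathbf a,r]=(y[\mathbf a])t,\quad (\rho y)[r]=t.$$
Let $L\subset NM$ consist of $NB$, the constant simplexes at~$t$, and the simplexes $\e_r^s\rho y$ for $s\geq0$. These are all distinct, so $L$ is the simplicial set
\begin{equation}\label{EL}
L=NB\cup_{NA}(NA*\Delta^0).
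\end{equation}

\begin{proposition}\label{Prank}
Let $x$ be an $m$-simplex of $NM$ not in $NB$. There is an integer $r\leq m$ such that $x[i]=t$ if and only if $i\geq r$. Basis elements with all vertices less than~$r$ are sent into~$B$, and $\d_0^rx$ is constant.
\end{proposition}

\begin{proof}
Modulo~$B$, the chain $x[i+1]-x[i]=\d x[i,i+1]$ is a nonnegative multiple of~$t$. Hence the vertices sent to~$t$ are those with $i\geq r$ for some $r\leq m+1$. By induction on dimension, a basis element of positive dimension with all vertices less than~$r$ is sent to a positive cycle of $M/B$, hence to zero in $M/B$. In particular $r\leq m$, since $x\notin NB$. Similarly, a basis element of positive dimension with all vertices at least~$r$ is sent to zero in~$M$.
\end{proof}

We call $r$ the \emph{rank} of~$x$ and $s=m-r$ its \emph{corank}. If $r>0$, then by Proposition~\ref{Prank} the congruences
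$$x[\mathbf a,r]\equiv((\gamma x)[\mathbf a])t\pmod B$$
define a simplex $\gamma x\in NA_{r-1}$, and we put $\beta x=\e_r^s\rho\gamma x$. If $r=0$ we put $\beta x=x$. In either case we put
$$\delta x=x-\beta x\in\Gamma M.$$
Thus $\beta\beta x=\beta x$, and $x\in L$ if and only if $\delta x=0$.

\begin{proposition}\label{Pbeta}
Let $x$ have rank~$r$.

\textup{(1)} On $x$, the operators $\beta$ and~$\delta$ commute with every~$\e_j$, and with $\d_j$ for $j<r$.

\textup{(2)} The chain map $\delta x$ is positive on basis elements including~$r$, and it sends those with last vertex~$r$ into~$B$. Also $\d_0^r\delta x=0$.

\textup{(3)} If $x$ is flat at~$k$, then so are $\beta x$ and $\delta x$.
\end{proposition}

\begin{proof}
(1) The operator $\gamma$ commutes with faces and degeneracies in the first $r$ vertices, and it is unaffected by $\e_j$ for $j\geq r$. This gives the result unless a simplex of rank zero is involved, and such simplexes are constant.

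(2) We have $(\delta x)[r]=0$, and $(\delta x)[\mathbf a,r]$ is the part of $x[\mathbf a,r]$ lying in~$B$. On a basis element including $r$ and a later vertex, $\beta x$ vanishes and $\delta x$ agrees with~$x$. Both $\d_0^rx$ and $\d_0^r\beta x$ are constant at~$t$.

(3) If $k\leq r-2$, then $\gamma x$ is flat at~$k$, and hence so is $\beta x$. If $k=r-1$, then $\gamma x$ and $\beta x$ are degenerate at $k-1$, by Proposition~\ref{Pflat}(1). If $k\geq r$, then $\beta x$ is degenerate at~$k$. The claim for $\delta x$ follows by subtraction.
\end{proof}

\begin{definition}
The \emph{level} of a simplex~$x$ of rank~$r$ is the least $q\geq0$ such that $\delta x$ is degenerate at every~$j$ with $q\leq j<r$. A simplex of level $q>0$ is a \emph{parent} if $\beta x$ is degenerate at $q-1$, and a \emph{child} otherwise.
\end{definition}

For $q\leq r$, the level is at most~$q$ if and only if $\delta x=\e_q^{r-q}\d_q^{r-q}\delta x$. In particular the level is zero if and only if $x\in L$, by Proposition~\ref{Pbeta}(2). If $x$ has level~$q$ and $j<r$, then $\d_jx$ has level at most~$q$, and at most $q-1$ when $j<q$. A parent has $q<r$, because $(\beta x)[r-1]\neq(\beta x)[r]$.

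\begin{proposition}\label{Pw}
Let $x$ have rank~$r$, corank~$s$ and level at most~$q$, where $1\leq q\leq r$. Then
$$w_qx=\e_q\delta x+\e_{q-1}\beta x$$
is a simplex of $NM$, flat at~$q$, with rank $r+1$ and corank~$s$, and
$$\d_qw_qx=x,\quad \beta w_qx=\e_{q-1}\beta x,\quad \delta w_qx=\e_q\delta x.$$
If the level of~$x$ is less than~$q$ then $w_qx=\e_{q-1}x$. If $\beta x$ is degenerate at $q-1$ then $w_qx=\e_qx$.
\end{proposition}

\begin{proof}
Clearly $w_qx$ preserves augmentation, is flat at~$q$, and has $\d_qw_qx=x$. It is therefore positive on basis elements omitting~$q$. Now $\delta x$ is unchanged by precomposition with the vertex map sending $q,\ldots,r$ to~$r$, so it is positive on basis elements including~$q$ by Proposition~\ref{Pbeta}(2). The same then holds for $\e_q\delta x$ and for $w_qx$. Hence $w_qx\in NM$.

The new vertex is $(w_qx)[q]=(\beta x)[q-1]$, which lies in~$B$; this gives the rank and corank. On basis elements with last vertex $r+1$ we have $w_qx\equiv\e_{q-1}\beta x$ modulo~$B$, so $\beta w_qx=\e_{q-1}\beta x$. The last two assertions follow from $\e_q\e_{q-1}=\e_{q-1}\e_{q-1}$.
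\end{proof}

For a child~$x$ of level~$q$ we write $wx=w_qx$.

\begin{proposition}\label{Ppair}
The function $w$ takes children to parents of the same level. It restricts to a bijection from nondegenerate children to nondegenerate parents.
\end{proposition}

\begin{proof}
Let $x$ be a child of level~$q$. Then $\e_q\delta x$ is degenerate at $q,\ldots,r$. It is not degenerate at $q-1$, because its face $\d_{q+1}\e_q\delta x=\delta x$ is not. So $wx$ is a parent of level~$q$, and $w$ is injective because $x=\d_qwx$.

Suppose that $wx$ is degenerate at~$j$. Then so are $\e_q\delta x$ and $\e_{q-1}\beta x$. We have just excluded $j=q-1$. If $j=q$ then $\beta x=\d_{q-1}\e_{q-1}\beta x$ is degenerate at $q-1$, which is impossible for a child. For all other~$j$, the face $x=\d_qwx$ is degenerate. Hence $w$ preserves nondegeneracy.

Finally let $z$ be a nondegenerate parent of level~$q$ and rank $r+1$, so that $q\leq r$, and put $x=\d_qz$. Since $\delta z$ is degenerate at~$q$ and $\beta z$ at $q-1$, we have $\delta z=\e_q\delta x$ and $\beta z=\e_{q-1}\beta x$. Thus $z=w_qx$, and $x$ is a child of level~$q$ by the last part of Proposition~\ref{Pw}. If $x$ were degenerate at~$j$, then so would be $\delta x$ and $\beta x$, and $j\neq q-1$. Then $z$ would be degenerate at~$j$ for $j<q-1$, or at $j+1$ for $j\geq q$. So $x$ is nondegenerate.
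\end{proof}

A simplex of rank~$r$, corank~$s$ and level $q>0$ is given the \emph{weight} $(s,r,q)$ if it is a child, and $(s,r-1,q)$ if it is a parent. Weights are well-ordered lexicographically, and the simplexes of~$L$ are given a weight below all of these. Note that $x$ and $wx$ have equal weights. For a triple~$\lambda$, let $L_{<\lambda}$ consist of the nondegenerate simplexes of weight less than~$\lambda$ and their degeneracies, and define $L_{\leq\lambda}$ similarly.

\begin{proposition}\label{Pfilt}
The sets $L_{<\lambda}$ and $L_{\leq\lambda}$ are simplicial subsets of $NM$. If $\lambda=(s,r,q)$, then $L_{\leq\lambda}$ is obtained from $L_{<\lambda}$ by attaching $wx$ along its $q$th horn, for each nondegenerate child~$x$ of weight~$\lambda$. The faces $\d_jwx$ with $j\neq q$ have weight less than~$\lambda$, and every simplex of weight less than~$\lambda$ lies in $L_{<\lambda}$.
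\end{proposition}

\begin{proof}
Consider $\e_jy$ with $y\notin L$. If $j$ is at least the rank of~$y$, then $\e_j$ raises the corank. Otherwise it preserves the corank and raises the rank, and it does not lower the level because $y=\d_j\e_jy$. So degeneracies never lower weights, which proves the last assertion.

Now consider $\d_jwx$. If $j>r$, it has smaller corank or lies in $NB$. If $j<q$, it has corank~$s$, rank~$r$ and level less than~$q$. If $q<j\leq r$, then
$$\delta\d_jwx=\d_j\e_q\delta x=\delta x,\qquad \beta\d_jwx=\e_{q-1}\d_{j-1}\beta x,$$
so $\d_jwx$ is a parent of weight $(s,r-1,q)$. In every case the weight is less than~$\lambda$. The remaining assertions follow by induction on~$\lambda$, using Proposition~\ref{Ppair}.
\end{proof}

\section{Freeness}\label{S6}

Propositions \ref{Phorn} and~\ref{Pfilt} allow us to extend a map from~$L$ to $NM$ so that one chosen wedge structure on each parent is preserved. We must show that all the other wedges are then preserved automatically.

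Let $T$ be a simplicial subset of $NM$ with some closed marking~$W$, not necessarily the marking by flatness. Call $y\in T$ \emph{well marked} if $y\in W_k$ whenever $y$ is flat at~$k$.

\begin{lemma}\label{Lwell}
Degeneracies of well marked simplexes are well marked.
\end{lemma}

\begin{proof}
Let $\e_jy$ be flat at~$k$. If $j=k-1$ or $j=k$, use (W2). If $j\geq k+1$ then $y=\d_{j+1}\e_jy$ is flat at~$k$, and if $j\leq k-2$ then $y=\d_j\e_jy$ is flat at $k-1$. In these cases use Lemma~\ref{Ldeg}(2).
\end{proof}

\begin{lemma}\label{Lkey}
Let $\lambda=(s,r,q)$, and let $W$ be a closed marking of $L_{\leq\lambda}$. Suppose that all simplexes of $L_{<\lambda}$ are well marked, and that $wx\in W_q$ for each nondegenerate child~$x$ of weight~$\lambda$. Then all simplexes of $L_{\leq\lambda}$ are well marked.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lwell} it suffices to treat such a child~$x$ and its parent
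$$z=wx=\e_q\delta x+\e_{q-1}\beta x.$$
We know that $z\in W_q$, and that $\d_{q-1}z$ and $\d_{q+1}z$ are well marked.

\emph{The parent.} Suppose that $z$ is flat at $k\neq q$.

If $k=q+1$, then $\d_{q-1}z$ is flat at~$q$, so $z\in W_k$ by (W3). If $k=q-1$, then $\d_{q+1}z$ is flat at~$k$, so $z\in W_k$ by (W4). If $k\geq q+3$ then both faces $\d_{q\pm1}z$ are flat at $k-1$, and if $k\leq q-3$ then both are flat at~$k$; in these cases $z\in W_k$ by (W7).

Let $k=q+2$. Then $\d_{q-1}z$ is flat at $q+1$, so by (W6) we need only show that
$$\d_{q+1}z=\delta x+\e_{q-1}\d_q\beta x$$
is special at~$q$. By Lemma~\ref{Ldeg}(1) it is enough to show that it is flat at $q$ or at $q+1$. If $q<r$, then $\delta x$ is degenerate at~$q$, so the sum is flat at~$q$. Suppose that $q=r$. Since $x=\d_qz$ is flat at $r+1$, so is $\delta x$, and $s\geq2$. Then $\e_{r-1}\d_r\beta x$ is degenerate at $r+1$, so the sum is flat at $r+1$.

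Let $k=q-2$. Then $\d_{k+3}z$ is flat at~$k$, so by (W6) we need only show that $y=\d_{k+1}z$ is special at~$k$. This simplex has rank~$r$ and level at most $k+1$, and $\beta y=\beta x$. Put
$$C=w_{k+1}y=\e_{k+1}\delta y+\e_k\beta x.$$
By Propositions \ref{Pw} and~\ref{Ppair}, either $C$ is a degeneracy of~$y$ or it has the same weight as~$y$. So $C$ and its faces lie in $L_{<\lambda}$ and are well marked. Now $C$ is flat at $k+1$, and
$$\d_kC=\e_k\d_k\delta y+\beta x,\qquad \d_{k+1}C=y,\qquad \d_{k+2}C=\delta y+\e_k\d_{k+1}\beta x.$$
Since $x=\d_qz$ is flat at~$k$, so is $\beta x$, and hence so is $\d_kC$. Since $k+1<r$, the element $\delta y$ is degenerate at $k+1$, so $\d_{k+2}C$ is flat at $k+1$. Thus $C$ is a witness for~$y$.

This shows that $z$ is well marked.

\emph{The child.} Suppose that $x$ is flat at~$k$, so that $\beta x$ and $\delta x$ are flat at~$k$. If $k\leq q-2$ then $z$ is flat at~$k$, and if $k\geq q+1$ then $z$ is flat at $k+1$. Since $z$ is well marked, (W1) gives $x=\d_qz\in W_k$ in both cases.

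There remain $k=q-1$ and $k=q$. Here the vertex maps underlying $\e_{q-1}$ and~$\e_q$ both send $\{k-1,k,k+1,k+2\}$ onto $\{k-1,k,k+1\}$. Consequently $z$ vanishes on every basis element including three of these four vertices. So $\d_{q-1}z$ and $\d_{q+1}z$ are flat at~$k$, and they lie in~$W_k$. Together with $z\in W_q$, this is the left side of (W5) when $k=q$, and the right side when $k=q-1$. In either case the other side gives $\d_qz\in W_k$.
\end{proof}

\begin{theorem}\label{Tcone}
Let $X$ be a space with complicial identities, let $M$ be the mapping cone of $\phi\colon A\to B$, and let $v$ be a point of~$X_0$. Let $X\br M_v$ be the space of marked maps sending $t$ to~$v$. Then restriction to $NB$ and composition with~$\rho$ give a trivial fibration
$$X\br M_v\to X\br B\times_{X\br A}X_{/v}\br A.$$
\end{theorem}

\begin{proof}
For any map $L_{\leq\lambda}\to X$, the inverse image of the marking of~$X$ is closed. By Lemma~\ref{Lkey}, the map is marked if and only if it is marked on $L_{<\lambda}$ and sends each attached simplex $wx$ into~$W_q$. The attaching maps $\Lambda^{r+s+1}_q\to L_{<\lambda}$ are marked, since $wx$ is flat at~$q$. Therefore
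$$\Mapw(L_{\leq\lambda},X)\to\Mapw(L_{<\lambda},X)$$
is a pullback of a product of the trivial fibrations of Proposition~\ref{Phorn}. Passing to the limit of this well-ordered tower, we find that $X\br M\to\Mapw(L,X)$ is a trivial fibration.

By~\eqref{EL}, a map $L\to X$ sending $t$ to~$v$ is a pair of maps $NB\to X$ and $NA\to X_{/v}$ inducing the same map $NA\to X$. It remains to see that it is marked exactly when both members of the pair are. For $y\in NA_{r-1}$ and $k\leq r-2$, the simplex $\rho y$ is flat at~$k$ if and only if $y$ is. If $\rho y$ is flat at $r-1$ then it is degenerate at $r-2$, so its image lies in $W_{r-1}$ automatically. The other simplexes of $L\setminus NB$ are $t$ and degeneracies of $t$ or of the~$\rho y$, and Lemma~\ref{Lwell} applies to them.
\end{proof}

The freeness theorem follows by taking $\phi$ to be an identity.

\begin{theorem}\label{Tfree}
For every space with complicial identities~$X$ and every $n\geq0$, evaluation at~$\iota_n$ is a trivial fibration
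$$\Mapw(\Or(-,n),X)\to X_n.$$
In particular, $\Or(-,n)$ is freely generated by~$\iota_n$ among simplicial sets with wedge operations satisfying \textup{(1)}, \textup{(2)}, \textup{(5)}, \textup{(6)} and~\textup{(7)}.
\end{theorem}

\begin{proof}
The map is a fibration, being restriction along $\Delta^n\subset\Or(-,n)$. We show that it is an equivalence by induction on~$n$, for all~$X$ at once. For $n=0$ we have $\Or(-,0)=\Delta^0$. For $n>0$ both sides are fibred over~$X_0$ by the last vertex. Since $\iota_n=\rho\iota_{n-1}$, the map of fibres over~$v$ is the composite
$$X\br{\Z\Delta(n)}_v\to X_{/v}\br{\Z\Delta(n-1)}\to(X_{/v})_{n-1}.$$
The first map is an equivalence by Theorem~\ref{Tcone}, and the second by Proposition~\ref{Pslice} and the inductive hypothesis. For discrete~$X$, a trivial fibration is a bijection.
\end{proof}

\section{Independence of the remaining identities}\label{S7}

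In this section we construct discrete structures violating exactly one of (W5), (W6) and (W7). They are obtained by twisting the wedges of a simplicial abelian group.

Let $\Gamma_d$ be $\Gamma K$ for $K$ a copy of~$\Z$ in degree~$d$; its $p$-simplexes are the $d$-cocycles on~$\Delta^p$. Let $G$ be a product of groups of this form, fix $m\geq2$, and for $0<j<m$ choose a function $\phi_j\colon G_m\to\Z$ vanishing on elements degenerate at $j-1$ or at~$j$. Mark $G\times\Gamma_m$ by declaring that $(g,c)\in W_k$ when $g$ is flat at~$k$ and
\begin{equation}\label{Etwist}
ca=\phi_j(g|a)
\end{equation}
for every $m$-dimensional basis element~$a$ including $k-1,k,k+1$. Here $g|a$ is the corresponding face of~$g$, and $j$ is the position of~$k$ in~$a$.

\begin{proposition}\label{Ptwist}
This marking defines wedge operations satisfying \textup{(1)} and~\textup{(2)}. Each of \textup{(W3)--(W7)} holds in all dimensions if it holds in dimensions at most $m+1$.
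\end{proposition}

\begin{proof}
The chain complex $\Z\Delta(p)$ is the direct sum of the chain complex of $V^p_k$ and the two-term complexes spanned by $a$ and $\d a$, for $a$ including $k-1,k,k+1$. A cocycle on $V^p_k$ therefore has a unique extension satisfying~\eqref{Etwist}. Together with Proposition~\ref{Pflat} this gives unique wedges, and (W1) and (W2) are immediate.

Since the marking of~$G$ is closed, the conclusion of any of (W3)--(W7) reduces to equations of the form~\eqref{Etwist}. The vertices involved in the condition are $k-1,\ldots,k+2$ for (W3)--(W5), $k-1,\ldots,k+3$ for (W6), and the triples around $k$ and~$l$ for (W7). Each required equation is either among the hypotheses or concerns a basis element~$a$ omitting at most one vertex involved. In the second case, delete all vertices which are neither involved nor in~$a$, from~$z$ and from the witness if there is one. The hypotheses persist by (W1), and the dimension becomes at most $m+1$.
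\end{proof}

\begin{example}\label{E5}
Take $m=2$, $G=\Gamma_1$ and $\phi_1(g)=g[0,1]\,g[1,2]^2$. Membership of~$W_k$ depends only on the face $[k-1,k,k+1]$, so (W3), (W4), (W6) and (W7) hold. Let $(g,c)$ be the $3$-simplex satisfying the left side of (W5) with $g[0,1]=g[1,2]=g[2,3]=1$. Then $c[0,1,2]=c[1,2,3]=1$ and $c[0,1,3]=4$, so $c[0,2,3]=4$. The right side would require $c[0,2,3]=2$, so (W5) fails.
\end{example}

\begin{example}\label{E6}
Take $m=3$, $G=\Gamma_2$, $\phi_1(g)=g[0,1,3]\,g[1,2,3]$ and $\phi_2=0$. Condition (W7) has no instances in dimensions at most~$4$. The two functions agree on elements flat at both $1$ and~$2$. This gives (W3), (W4), and (W5) in dimension~$3$.

Consider (W5) in dimension~$4$. For $k=2$, all the values prescribed by either side are zero. For $k=1$, put $a=g[0,1,4]$, $b=g[1,2,4]$ and $d=g[2,3,4]$. Each side prescribes four of the values
$$bd,\quad (a+b)d,\quad a(b+d),\quad ab,\quad 0$$
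for $c$ on the faces $\d_0,\ldots,\d_4$. Their alternating sum is zero, so the fifth value follows and (W5) holds.

The $2$-simplexes are integers, and there is only one $1$-simplex. Put
$$z=(g,c)=(1\w_00)\w_0(1\w_10).$$
Then $\d_2z$ is a wedge, hence special at~$1$, and $z$ satisfies the left side of (W6) with $k=1$. We have
$$g[0,1,4]=g[1,2,3]=g[1,2,4]=1,\qquad g[0,1,3]=g[1,3,4]=0.$$
So $c$ vanishes on the faces $\d_0,\d_2,\d_4$ and equals~$1$ on~$\d_3$. Hence $c[0,2,3,4]=-1$ and $z\notin W_3$. Thus (W6) fails.
\end{example}

\begin{example}\label{E7}
Take $m=5$ and $G=\Gamma_2\times\Gamma_3$, and put
$$\chi(g,h)=(g[0,1,5]-g[0,1,4])\,h[1,2,3,4].$$
This vanishes on degenerate elements, and on elements flat at $2$ or at~$3$. The function $\sum_j(-1)^j\chi\d_j$ on~$G_6$ is bilinear in $g$ and~$h$ and vanishes on degenerate elements. The $6$-simplexes of~$\Gamma_d$ are generated by iterated degeneracies of a $d$-simplex, each of which is degenerate at all but $d$ of the six indices. Since $2+3<6$, every pair of generators is degenerate, so $\sum_j(-1)^j\chi\d_j=0$. Subtracting $\chi$ from~$c$ is therefore a simplicial automorphism of $G\times\Gamma_5$. It carries the marking with all $\phi_j=\chi$ to the marking with all $\phi_j=0$. Both are closed, by Proposition~\ref{Pclosed}.

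Now take $\phi_1=\chi$ and $\phi_2=\phi_3=\phi_4=0$. Replacing $\phi_2$ and~$\phi_3$ by~$\chi$ does not change the marking, so any instance of a condition holds unless it uses both $\phi_1$ and~$\phi_4$. Among the instances of (W3)--(W6) in dimensions at most~$6$, the only one using both is (W6) in dimension~$6$ with $k=2$. There $\phi_1$ is used only on $\d_0z$. Either side implies that the $G$-component of~$z$ is flat at~$4$, so that of $\d_0z$ is flat at~$3$, and $\chi$ vanishes on it. Hence this instance holds too.

Let $g$ and~$h$ be the pullbacks of the fundamental cocycles along the vertex maps $(0,1,1,1,1,2)$ and $(0,0,1,2,3,3)$. They are flat at $1$ and at~$4$, and $\chi(g,h)=1$. The $5$-simplex $z=((g,h),1)$ lies in~$W_1$ and has $\d_0z,\d_2z\in W_3$, but $z\notin W_4$. Thus (W7) fails.
\end{example}

\begin{theorem}\label{Tsharp}
Let $S$ be a subset of the identities \textup{(3)--(7)}. Then $\Or(-,n)$ is freely generated by~$\iota_n$ subject to \textup{(1)}, \textup{(2)} and~$S$, for every~$n$, if and only if $S$ contains \textup{(5)}, \textup{(6)} and~\textup{(7)}.
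\end{theorem}

\begin{proof}
Sufficiency follows from Theorem~\ref{Tfree} and Propositions \ref{Pclosed} and~\ref{P34}. If $S$ omits one of the three, consider the corresponding example. Its offending $n$-simplex~$z$ is built by wedge and face operations from its own faces of dimension $n-2$. The same construction applied to the faces of~$\iota_n$ gives $z'\in\Or(n,n)$ satisfying the hypotheses and left side of the condition, hence also its right side. A morphism sending $\iota_n$ to~$z$ would send $z'$ to~$z$, so $z$ would satisfy the right side as well. There is therefore no such morphism.
\end{proof}

\section{Comparison with $\Theta$-spaces}\label{S8}

In this section we identify the spaces with complicial identities. We regard them as an $\infty$-category, with mapping spaces consisting of marked maps. Pullbacks are now homotopy pullbacks, Reedy fibrant replacements are left implicit, and a map of spaces is \emph{monic} if it is an equivalence onto a union of components.

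First we recall some of Steiner's theory~\cite{S04}. Write $\d c=\d^+c-\d^-c$, where $\d^\pm c$ are positive with disjoint supports. A complex with finite basis will be called a \emph{Steiner complex} if $(\d^\pm)^{|b|}b$ are vertices for every basis element~$b$, and if the basis has an ordering in which each~$b$ comes after the terms of $\d^-b$ and before those of $\d^+b$. Steiner complexes form a full subcategory of the category of strict $\omega$-categories. Each is freely generated by one cell for each basis element~$b$, the \emph{atom} of~$b$, whose iterated sources and targets are given by the chains $(\d^\pm)^ib$. The join $K*K'$ has basis elements $a$, $a'$ and $aa'$, with
$$\d(aa')=(\d a)a'+(-1)^{|a|+1}a(\d a'),$$
the boundary of a vertex being read here as the empty word. Joins of Steiner complexes are Steiner complexes \cite[Chapter~6]{AM}, and joins of simplexes are simplexes.

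Put $D_0=\Z\Delta(0)$. Let $\Sigma A$ be the mapping cone of the augmentation $A\to D_0$, and let $D_n=\Sigma^nD_0$ be the $n$-disc. If $B$ has a last vertex, let $B\vee\Sigma A$ be the mapping cone of the map $A\to D_0\to B$ at that vertex. Joyal's category~$\Theta$ is the full subcategory on the Steiner complexes generated from~$D_0$ by the operation $B\vee\Sigma A$. A \emph{Segal $\Theta$-space} \cite{R,AF} is a presheaf of spaces~$Y$ on~$\Theta$ such that the maps
\begin{equation}\label{ESegal}
Y(\Sigma^n(B\vee\Sigma A))\to Y(\Sigma^nB)\times_{Y(D_n)}Y(\Sigma^{n+1}A)
\end{equation}
are equivalences for $n\geq0$ and $A,B\in\Theta$. Equivalently, each $Y(B)$ is the limit over the discs from which $B$ is pasted. We say that $Y$ has \emph{monic identities} if the collapse $D_{n+1}\to D_n$ induces a monic map $Y(D_n)\to Y(D_{n+1})$ for every $n\geq1$. This holds for discrete~$Y$, which are the strict $\omega$-categories. It also holds for complete~$Y$, which are the $(\infty,\omega)$-categories, because completeness identifies $Y(D_n)$ with the components of invertible $(n+1)$-cells.

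For a space with complicial identities~$X$, let $GX$ be the presheaf $K\mapsto X\br K$ on~$\Theta$.

\begin{proposition}\label{PG}
The presheaf $GX$ is a Segal $\Theta$-space with monic identities.
\end{proposition}

\begin{proof}
By Theorem~\ref{Tcone}, the fibre of $X\br{B\vee\Sigma A}\to X\br B\times X_0$ over $(g,v)$ is equivalent to $X(u,v)\br A$, where $u$ is the value of~$g$ at the last vertex of~$B$. This equivalence is natural in~$A$ and compatible with restriction to $\Sigma A$. Hence \eqref{ESegal} is an equivalence for $n=0$. For $n>0$, the map \eqref{ESegal} lies over $X_0\times X_0$, and its fibres are the corresponding maps for $n-1$ and the $X(u,v)$. So the Segal condition follows by induction.

The same induction reduces the statement about identities to the case $n=1$. By Theorem~\ref{Tfree}, the map on fibres is then $\e_0\colon X(u,v)_0\to X(u,v)_1$. Consider the union of components $X(u,v)_1\cap W_1$, where $W_1\subset X_2$. By Definition~\ref{Dspace}(a), $\d_0$ maps it by an equivalence to $X(u,v)_0$, and $\e_0$ is a section of this equivalence.
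\end{proof}

The next proof uses folding operations, in the manner of \cite{ABS} and~\cite{S13}.

\begin{proposition}\label{Pcons}
Let $f\colon X\to X'$ be a marked map of spaces with complicial identities, inducing equivalences $X\br{D_n}\to X'\br{D_n}$ for all~$n$. Then $f$ is an equivalence.
\end{proposition}

\begin{proof}
We show that $X_n\to X'_n$ is an equivalence by induction on~$n$, for all such~$f$ at once. It is then an equivalence on each~$W_k$ by Definition~\ref{Dspace}(a). The case $n=0$ is given. Let $n>0$, and write $\Phi(x)$ for the homotopy fibre over a point~$x$ of~$X'_n$.

Suppose first that $\d_nx$ is constant. Moving $x$ within its component, we may assume that this face is constant at $fu$ and that the last vertex is $fv$. By the description of fibres in the previous proof, $X(u,v)\to X'(fu,fv)$ satisfies the hypothesis of the proposition, so it is an equivalence in degree $n-1$. Thus $f$ is an equivalence on the base and on the relevant fibre of the fibration $X_n\to X_{n-1}\times X_0$. Hence $\Phi(x)$ is contractible.

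Next let $0<k<n$. By (W1) and (W3), the faces $\d_{k+1}$ and $\d_{k-1}$ identify the subspace $W_k\cap W_{k+1}$ of $X_{n+1}$ with $X_n\times_{X_{n-1}}W_k$, where the last $W_k$ lies in~$X_n$. By induction $f$ is an equivalence on $X_{n-1}$ and on this~$W_k$. So the homotopy fibre of $f$ on $W_k\cap W_{k+1}$, over a point~$z$, is $\Phi(\d_{k+1}z)$. By (W4) it is also $\Phi(\d_kz)$. Thus
\begin{equation}\label{Efold}
\Phi(\d_kz)\simeq\Phi(\d_{k+1}z)\qquad(z\in W_k\cap W_{k+1}\subset X'_{n+1}).
\end{equation}

For $y\in\Or(n,n)$, the wedge $z=(\e_{k-1}\d_{k+1}y)\w_ky$ is flat at $k+1$, and it is flat at~$k$ by (W4). It has $\d_kz=y$ and $\d_{k+1}z=\psi_ky$, where
$$\psi_k=1-\e_k\d_{k+1}+\e_{k-1}\d_{k+1}.$$
The simplicial identities give
$$\d_n\psi_k=\psi_k\d_n\quad(k\leq n-2),\qquad \d_n\psi_{n-1}=\e_{n-2}\d_{n-1}\d_n,\qquad \psi_k\e_k=\e_{k-1}.$$
Hence $\d_n\psi_1\cdots\psi_{n-1}=\e_0\d_{n-1}\d_n$ for $n\geq2$, and $y_0=(\psi_1\cdots\psi_{n-1})^{n-1}\iota_n$ has constant last face. Given any point~$x$ of~$X'_n$, Theorem~\ref{Tfree} provides a marked map $g\colon\Or(-,n)\to X'$ with $g\iota_n=x$. By~\eqref{Efold}, $\Phi(x)\simeq\Phi(gy_0)$, which is contractible.
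\end{proof}

To go in the other direction, extend a Segal $\Theta$-space~$Y$ to all Steiner complexes by letting $Y(K)$ be the space of presheaf maps $\Hom(-,K)\to Y$. A \emph{gluing square} consists of Steiner complexes $A\subset B$ and $A'\subset B'$, the subcomplexes being spanned by basis elements, and a morphism $f\colon B\to B'$ with $fA\subset A'$, subject to two conditions. Distinct basis elements are sent to nonzero chains with disjoint supports, and the basis elements outside~$A$ are sent bijectively to the basis elements outside~$A'$. Joining a gluing square with a Steiner complex, on either side, gives a gluing square.

\begin{theorem}[Campion]\label{Tpaste}
A Segal $\Theta$-space takes gluing squares to pullbacks.
\end{theorem}

Campion proves that a pushout of strict $\omega$-categories free on torsion-free complexes, in which two parallel maps are folk cofibrations and the other two are monomorphisms, remains a pushout of Segal $\Theta$-spaces \cite[Theorem~C, Corollary~5.12]{C}. Steiner complexes are among his torsion-free complexes. In a gluing square $f$ is injective and commutes with~$\d^\pm$, so it carries the atoms outside~$A$ to the atoms outside~$A'$. Since $B$ and~$B'$ are obtained by freely attaching these atoms, the square is a pushout of the required kind.

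Call a presheaf~$F$ on Steiner complexes \emph{good} if it takes gluing squares to pullbacks and if $F(D_n)\to F(D_{n+1})$ is monic for $n\geq1$.

\begin{lemma}\label{Lgood}
Let $F$ be good.

\textup{(1)} Let $K'\subset K$ be a subcomplex omitting just two basis elements $a$ and~$b$, where $|b|\geq2$ and $a=\d^-b$ or $a=\d^+b$. Then the retraction $K\to K'$ annihilating~$b$ induces a monic map $F(K')\to F(K)$.

\textup{(2)} The presheaves $F(-*D_0)$ and $F(D_0*-)$ are good.
\end{lemma}

\begin{proof}
(1) Let $n=|a|$. The atom of~$b$ gives a gluing square from $D_n\subset D_{n+1}$ to $K'\subset K$, where $D_n$ is the hemisphere opposite~$a$. It commutes with the retractions. By cancellation of pullbacks, $F(K')\to F(K)$ is a pullback of $F(D_n)\to F(D_{n+1})$.

(2) The condition on gluing squares is clear. Let $b$ be the top basis element of $D_{n+1}$, with $\d b=a^+-a^-$, and let $t$ be the vertex of~$D_0$. In the two joins we have
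$$\d(bt)=a^+t-a^-t+(-1)^nb,\qquad \d(tb)=b-ta^++ta^-.$$
So for one choice of $a=a^\pm$, the element $at$ is the whole of $\d^-(bt)$ or of $\d^+(bt)$. The collapse $D_{n+1}*D_0\to D_n*D_0$ is then a composite of two retractions as in~(1), removing first $at,bt$ and then $a,b$. For the other join use $a=a^+$.
\end{proof}

For a subcomplex $U\subset\Delta^m$, let $\Z U$ be its cellular chain complex. Let
$$\pi^m_k\colon\Z\Delta(m)\to\Z V^m_k$$
be the retraction which is flat at~$k$. Define the \emph{nerve} of~$Y$ by $(NY)_m=Y(\Z\Delta(m))$, and let $W_k$ be the union of the components meeting the image of $(\pi^m_k)^*$.

\begin{proposition}\label{PN}
If $Y$ is a Segal $\Theta$-space with monic identities, then $NY$ is a space with complicial identities.
\end{proposition}

\begin{proof}
By Theorem~\ref{Tpaste}, $Y$ is good, and attaching one simplex at a time gives $Y(\Z U)\simeq\Map(U,NY)$ for $U\subset\Delta^m$. The map $\pi^2_1$ is a retraction as in Lemma~\ref{Lgood}(1), and $\pi^m_k$ is obtained from it by joining vertices on both sides. Hence $(\pi^m_k)^*$ is an equivalence onto~$W_k$. It is a section of the restriction to~$V^m_k$, so Definition~\ref{Dspace}(a) holds.

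A simplex of $NK$ which is flat at~$k$ factors through~$\pi^m_k$. Every point of $Y(K)$ therefore gives a marked map $NK\to NY$. By Proposition~\ref{Pclosed}, it now suffices to show that any configuration satisfying the hypotheses of one of the closure conditions is, up to homotopy, the image of such a configuration in some $NK$. For (W1) we use the simplex~$\pi^m_k$, and for (W2) the degeneracies of an identity simplex.

For (W5), let $U\subset\Delta^m$ be the union of the three faces of codimension two obtained by keeping only two consecutive vertices from $k-1,\ldots,k+2$. For (W7), let $U=V^m_k\cap V^m_l$. Fix one side of the condition, and let $H$ be the space of simplexes of $NY$ satisfying it. By repeated use of~(a), restriction is an equivalence $H\to\Map(U,NY)\simeq Y(\Z U)$. Forming the same wedges in $N\Z U$ gives a retraction $z_0\colon\Z\Delta(m)\to\Z U$ satisfying that side. The map $z_0^*\colon Y(\Z U)\to H$ is a section of the equivalence, so it meets every component, as required.

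For (W6), suppose first that $k=1$ and $m=4$. Fix one side, and let $H$ be the space of pairs $(C,z)$ such that $z$ satisfies that side and $C$ is a witness for $\d_2z$. Let $U$ be the union of the faces $[0,1,2]$, $[0,2,4]$ and $[2,3,4]$. As before, the space of witnesses is equivalent to $Y(\Z U)$, by means of a witness $C_0\in N\Z U$. Formula~\eqref{Eflat} gives $C_0[1,3]=[1,2]+[2,3]$. By two more applications of~(a), $z$ is determined up to a contractible choice by $\d_2z$ and its face $[1,2,3]$, which meet in the edge $[1,3]$. Therefore
$$H\simeq Y(\Z U)\times_{Y(\Z\Delta(1))}Y(\Z\Delta(2)).$$

Form $K$ from $\Z U$ by adjoining a vertex~$p$, edges $e$ from $[1]$ to~$p$ and $e'$ from $p$ to~$[3]$, and a $2$-dimensional basis element~$b$ with $\d b=e+e'-[1,2]-[2,3]$. This is a Steiner complex; omitting brackets and commas, a suitable ordering is
$$0,\ 04,\ 024,\ 02,\ 012,\ 01,\ 1,\ 12,\ 2,\ 24,\ 234,\ 23,\ b,\ e,\ p,\ e',\ 3,\ 34,\ 4.$$
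By Theorem~\ref{Tpaste} the pullback above is $Y(K)$. In $NK$, form $z_0$ by the same two wedges from $\d_2C_0$ and the triangle~$b$. Evaluation at $(C_0,z_0)$ is then an equivalence $Y(K)\to H$, as required. For general $k$ and~$m$, join all the complexes and maps in this argument with $k-1$ vertices on the left and $m-k-3$ vertices on the right.
\end{proof}

\begin{theorem}\label{Tequiv}
The functors $G$ and~$N$ are inverse equivalences between the $\infty$-category of spaces with complicial identities and the $\infty$-category of Segal $\Theta$-spaces with monic identities.
\end{theorem}

\begin{proof}
The functors are defined by Propositions \ref{PG} and~\ref{PN}. For any presheaf~$F$ on Steiner complexes, restriction to simplexes gives a map
$$\kappa\colon F(K)\to\Map(NK,F(\Z\Delta(-))),$$
natural in $F$ and~$K$.

For $F=Y$ this is a map $Y(K)\to(NY)\br K$. When $K=\Z\Delta(n)$, its composite with evaluation at~$\iota_n$ is the identity, so it is an equivalence by Theorem~\ref{Tfree}. Now $D_n$ is a retract of $\Z\Delta(n)$: the atom of the top basis element is a section of the iterated quotient
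$$\Z\Delta(n)\to\Sigma\Z\Delta(n-1)\to\ldots\to\Sigma^nD_0,$$
because the composite endomorphism of~$D_n$ preserves the top basis element. So $\kappa\colon Y\to GNY$ is an equivalence on discs. Both presheaves satisfy the Segal condition, so it is an equivalence.

For a space with complicial identities~$X$, restriction to~$\Theta$ gives natural maps $\mu\colon X\br K\to(GX)(K)$, which are equivalences for $K\in\Theta$. Taking $K$ to be a simplex and using Theorem~\ref{Tfree}, we get a natural map $\eta\colon X\to NGX$. To see that $\eta$ is marked, let $z\in W_k\subset X_m$, and choose $g\in X\br{\Z\Delta(m)}$ with $g\iota_m=z$. Then $g\pi^m_k$ lies in~$W_k$ and agrees with $z$ on~$V^m_k$, so it is in the same component. Thus $z$ comes from $X\br{\Z V^m_k}$ up to homotopy, and $\eta z\in W_k$ by naturality of~$\mu$.

By naturality of $\kappa$ in~$F$, the map $X\br K\to(NGX)\br K$ induced by~$\eta$ is $\kappa\mu$. For a disc~$K$ both factors are equivalences. Therefore $\eta$ is an equivalence, by Proposition~\ref{Pcons}.
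\end{proof}

\end{document}
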